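\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite}
\usepackage{tikz}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{ai}{AI Declaration}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\chiDl}{\chi_{D,\ell}}

\title{The List Distinguishing Number Equals the Distinguishing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if the symmetries of a finite graph can be broken with $k$ colours, then they can be broken with colours taken from arbitrary lists of size $k$. This settles a question of Ferrara, Flesch and Gethner from 2011, and the proof applies to every finite permutation group. For colourings that must also be proper, we give a sharp upper bound, and we adapt Noel's counterexample to the List Total Colouring Conjecture to show that equality fails even for $2$-degenerate bipartite graphs.
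\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and colourings need not be proper unless we say so. An automorphism $g$ of a graph $G$ \emph{preserves} a vertex colouring $c$ if $c\circ g=c$, and $c$ is \emph{distinguishing} if it is preserved only by the identity. The \emph{distinguishing number} $D(G)$, introduced by Albertson and Collins~\cite{AlbertsonCollins96}, is the least number of colours in a distinguishing colouring. Given a list $L(v)$ of colours for each vertex $v$, an \emph{$L$-colouring} is a colouring $c$ with $c(v)\in L(v)$ for all $v$. The \emph{list distinguishing number} $D_\ell(G)$ is the least $k$ such that a distinguishing $L$-colouring exists whenever all lists have size $k$. Taking the lists to be equal shows that $D_\ell(G)\geq D(G)$.

Ferrara, Flesch and Gethner~\cite{FerraraFleschGethner11} introduced $D_\ell$ and asked whether there is a graph with
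\[D_\ell(G)\neq D(G).\]
Equality has since been established one class at a time. It is known for graphs with a dihedral automorphism group~\cite{FerraraFleschGethner11}, for trees~\cite{FerraraEtAl13} and for interval graphs~\cite{ImmelWenger17}. Kneser graphs and Cartesian products of cliques are treated in~\cite{BalachandranPadinhatteeri18,FerraraEtAl19}, and the corresponding problem for edge colourings is studied in~\cite{KwasnyStawiski23}.

If we also require the colouring to be proper, then $D(G)$ and $D_\ell(G)$ become the \emph{distinguishing chromatic number} $\chi_D(G)$ of Collins and Trenk~\cite{CollinsTrenk06} and its list version $\chiDl(G)$. Ferrara, Gethner, Hartke, Stolee and Wenger~\cite{FerraraEtAl13} proved that $\chiDl(T)=\chi_D(T)\leq D(T)+1$ for every tree $T$. Upper bounds on $\chiDl$ for other graphs can be found in~\cite{BanerjeeMolnarGopaulsingh25}.

A comparable equality, the List Total Colouring Conjecture, was recently disproved by Noel~\cite{Noel26}; see also~\cite{CamesEtAl26}. His graph is assembled from blocks, each with a constant list, which are so tightly constrained that they pass one colour to each other. The lists are then arranged to rule out every possible value of that colour. This note grew out of an attempt to carry his scheme over to symmetry breaking. The scheme works for $\chi_D$, as we will see, but for $D$ there is no counterexample to be found.

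\begin{thm}
\label{th:main}
Every graph $G$ satisfies $D_\ell(G)=D(G)$.
\end{thm}

Thinking in terms of blocks tells us what to prove. Let $\Gamma$ be a group of permutations of a finite set $X$. Colourings $c$ and $c'$ of $X$ are \emph{equivalent} if $c'=c\circ g$ for some $g\in\Gamma$, and $c$ is \emph{distinguishing} if only the identity of $\Gamma$ preserves it. Suppose that a connected graph $B$ has exactly $N$ classes of distinguishing colourings with a given set of $k$ colours. The disjoint union of $N$ copies of $B$ can be distinguished with these colours, but only by using each class once. So, if some assignment of lists of size $k$ to $B$ allowed fewer than $N$ classes, then repeating it on every copy would give a counterexample. Such counts were compared for trees in~\cite{FerraraEtAl13}. We compare them for all permutation groups.

\begin{thm}
\label{th:count}
Let $\Gamma$ be a group of permutations of a finite set $X$, and suppose that there are $N$ pairwise inequivalent distinguishing colourings $X\to\{0,\dots,k-1\}$. Then, for every assignment $L$ of lists of size $k$ to $X$, there are $N$ pairwise inequivalent distinguishing $L$-colourings.
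\end{thm}

Theorem~\ref{th:main} is the case in which $X=V(G)$, $\Gamma$ is the automorphism group of $G$, $k=D(G)$ and $N=1$. Taking $X=E(G)$ or $X=V(G)\cup E(G)$ gives the same conclusion for distinguishing edge colourings and total colourings. The proof of Theorem~\ref{th:count} does not use Noel's gadget. It is a convexity argument which, for $k=2$, is close to Ta-Shma's proof~\cite{TaShma15} of the Isolation Lemma of Mulmuley, Vazirani and Vazirani~\cite{MulmuleyVaziraniVazirani87}.

The same argument extends the bound for trees mentioned above to all graphs. Recall that a graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$.

\begin{thm}
\label{th:proper}
Every $d$-degenerate graph $G$ satisfies $\chiDl(G)\leq D(G)+d$.
\end{thm}

In contrast, the equality $\chiDl=\chi_D$ does not extend beyond trees in this way. Of course, it fails whenever the list chromatic number exceeds $\chi_D$. Noel's scheme shows that it can also fail for $2$-degenerate graphs, whose list chromatic number is at most three.

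\begin{thm}
\label{th:example}
For every $k\geq3$, there is a $2$-degenerate bipartite graph $G$ with $D(G)=k-1$, $\chi_D(G)=k$ and $\chiDl(G)=k+1$.
\end{thm}

Section~\ref{sec:proof} contains the proofs of Theorems~\ref{th:count} and~\ref{th:proper}, and Section~\ref{sec:example} contains the construction for Theorem~\ref{th:example}.

\section{The Proof}
\label{sec:proof}

Only finitely many colours appear in a list assignment, so we may assume that the colours are real numbers. For functions $a,c:X\to\mathbb{R}$, let
\[\ip{a}{c}:=\sum_{x\in X}a(x)c(x).\]
Note that $\ip{a\circ g}{c\circ g}=\ip{a}{c}$ for every permutation $g$ of $X$.

Let $L$ be an assignment of finite non-empty lists to $X$, possibly of different sizes. Write the elements of $L(x)$ in increasing order as
\[\ell_0(x)<\ell_1(x)<\dots<\ell_{|L(x)|-1}(x).\]
A \emph{ranking} is a function $a:X\to\mathbb{Z}$ with $0\leq a(x)\leq |L(x)|-1$ for all $x\in X$. Each ranking $a$ determines an $L$-colouring $c_a$ and a number $\Phi(a)$, which we call its \emph{potential}, by
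\[
c_a(x):=\ell_{a(x)}(x)
\qquad\text{and}\qquad
\Phi(a):=\sum_{x\in X}\,\sum_{i=1}^{a(x)}\frac{\ell_{i-1}(x)+\ell_i(x)}{2}.
\]
In general, $c_a$ can have symmetries that $a$ does not have. We will avoid this by replacing $a$ with an equivalent ranking of maximum potential. Everything rests on the following inequality.

\begin{lem}
\label{lem:convex}
Any two distinct rankings $a$ and $b$ satisfy
\[\ip{b}{c_a}-\ip{a}{c_a}<\Phi(b)-\Phi(a).\]
\end{lem}

\begin{proof}
We compare the contributions of an element $x\in X$ to the two sides. Let $p:=a(x)$ and $q:=b(x)$, and let $m_i:=(\ell_{i-1}(x)+\ell_i(x))/2$. The contribution of $x$ to the left side is $(q-p)\ell_p(x)$.

If $q=p$, then both contributions are zero. If $q>p$, then the contribution to the right side is $m_{p+1}+\dots+m_q$, and each of these $q-p$ terms is greater than $\ell_p(x)$. If $q<p$, then it is $-(m_{q+1}+\dots+m_p)$, and each of the $p-q$ terms in the brackets is less than $\ell_p(x)$. Thus, whenever $q\neq p$, the element $x$ contributes strictly more to the right side than to the left. Since $a\neq b$, there is at least one such element.
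\end{proof}

Let us prove Theorem~\ref{th:count}. Here every list has size $k$, and so the rankings are precisely the colourings $X\to\{0,\dots,k-1\}$. In particular, if $a$ is a ranking and $g\in\Gamma$, then $a\circ g$ is a ranking too. If $a$ is distinguishing, then so is $a\circ g$, because their stabilisers are conjugate. From each equivalence class of distinguishing rankings, choose one member of maximum potential and call it the \emph{leader} of the class. By hypothesis, there are at least $N$ leaders.

We claim that, for any leaders $a$ and $a'$, not necessarily distinct, and any $g\in\Gamma$,
\begin{equation}
\label{eq:claim}
c_{a'}=c_a\circ g\quad\text{implies}\quad a'=a\circ g.
\end{equation}
Assume that $c_{a'}=c_a\circ g$ but $a'\neq a\circ g$. Let $b:=a'\circ g^{-1}$ and $b':=a\circ g$, so that $b\neq a$ and $b'\neq a'$. As $b$ is equivalent to the leader $a'$ and $b'$ is equivalent to the leader $a$, we have $\Phi(b)\leq\Phi(a')$ and $\Phi(b')\leq\Phi(a)$. Moreover,
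\[
\ip{b}{c_a}=\ip{b\circ g}{c_a\circ g}=\ip{a'}{c_{a'}}
\qquad\text{and}\qquad
\ip{b'}{c_{a'}}=\ip{a\circ g}{c_a\circ g}=\ip{a}{c_a}.
\]
Applying Lemma~\ref{lem:convex} to $a$ and $b$, and then to $a'$ and $b'$, we obtain
\begin{align*}
\ip{a'}{c_{a'}}-\ip{a}{c_a}&<\Phi(b)-\Phi(a)\leq\Phi(a')-\Phi(a),\\
\ip{a}{c_a}-\ip{a'}{c_{a'}}&<\Phi(b')-\Phi(a')\leq\Phi(a)-\Phi(a').
\end{align*}
Adding these two lines gives $0<0$. This proves~\eqref{eq:claim}.

Now let $a$ be a leader. By~\eqref{eq:claim} with $a'=a$, every $g\in\Gamma$ that preserves $c_a$ also preserves $a$, and is therefore the identity. So $c_a$ is a distinguishing $L$-colouring. Also, distinct leaders $a$ and $a'$ are inequivalent, and so~\eqref{eq:claim} shows that $c_a$ and $c_{a'}$ are inequivalent. Theorem~\ref{th:count} follows, and with it Theorem~\ref{th:main}.

Next, we turn to Theorem~\ref{th:proper}. The following lemma lets us impose properness at the cost of one extra colour per neighbour.

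\begin{lem}
\label{lem:isolate}
Let $H$ be a graph with vertex set $X$, let $A$ be a non-empty set of functions $X\to\{0,\dots,k-1\}$, and let $L$ be an assignment of lists of real numbers with $|L(x)|\geq k+\deg_H(x)$ for all $x\in X$. Then there is a proper $L$-colouring $c$ of $H$ such that exactly one $a\in A$ maximises $\ip{a}{c}$.
\end{lem}

\begin{proof}
For $v\in X$, let $\mathbf{1}_v:X\to\{0,1\}$ be the indicator function of $\{v\}$. Let $S$ be the set of all functions of the form
\begin{equation}
\label{eq:sum}
a+\sum_{e\in E(H)}\mathbf{1}_{v_e},
\end{equation}
where $a\in A$ and, for each edge $e$, the vertex $v_e$ is one of the ends of $e$. The value of such a function at $x$ is an integer between $0$ and $k-1+\deg_H(x)$, so every member of $S$ is a ranking. Choose $s\in S$ of maximum potential and let $c:=c_s$. By Lemma~\ref{lem:convex}, we have $\ip{s'}{c}<\ip{s}{c}$ for every $s'\in S\setminus\{s\}$.

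Fix an expression for $s$ of the form~\eqref{eq:sum}. Replacing $a$ with any other $a'\in A$ yields a different member of $S$, and so $\ip{a'}{c}<\ip{a}{c}$. Likewise, replacing a single $v_e$ with the other end $u$ of $e$ yields a different member of $S$, and so $c(u)<c(v_e)$. Hence $c$ is proper.
\end{proof}

Let $G$ be $d$-degenerate, let $k:=D(G)$, and let $L$ assign a list of size $k+d$ to each vertex. Set $U_1:=V(G)$. For as long as $U_i$ is non-empty, let $Y_i$ be the set of all vertices of degree at most $d$ in $G[U_i]$, and let $U_{i+1}:=U_i\setminus Y_i$. Each $Y_i$ is non-empty, so $U_{r+1}=\emptyset$ for some $r$. Every automorphism of $G$ maps each of the sets $U_i$ and $Y_i$ to itself.

We show, by downward induction on $i$, that there are a distinguishing colouring $a:V(G)\to\{0,\dots,k-1\}$ and a proper $L$-colouring $c$ of $G[U_i]$ such that every automorphism of $G$ which preserves $c$ on $U_i$ also preserves $a$ on $U_i$. For $i=r+1$, any distinguishing colouring $a$ with these $k$ colours will do. For $i=1$, the statement says that $c$ is a proper distinguishing $L$-colouring of $G$, which is what we want.

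Suppose that $a$ and $c$ are as required for $i+1$. Let $\Gamma$ be the group of automorphisms of $G$ that preserve $a$ on $U_{i+1}$, and let $A$ consist of the restrictions to $Y_i$ of the functions $a\circ g$ with $g\in\Gamma$. From the list of each $v\in Y_i$, delete the colours of its neighbours in $U_{i+1}$. Since $v$ has at most $d$ neighbours in $U_i$, at least $k+\deg_{G[Y_i]}(v)$ colours remain. By Lemma~\ref{lem:isolate}, we can extend $c$ to a proper $L$-colouring of $G[U_i]$ so that a unique member of $A$ has maximum inner product with $c$, where inner products are now taken over $Y_i$. Let this member be the restriction of $a\circ g$, where $g\in\Gamma$, and replace $a$ with $a\circ g$. The new colouring $a$ is still distinguishing. Its values on $U_{i+1}$ have not changed, and neither have $\Gamma$ and $A$.

Finally, let $h$ be an automorphism of $G$ that preserves $c$ on $U_i$. By the induction hypothesis, $h\in\Gamma$, and so the restriction of $a\circ h$ to $Y_i$ belongs to $A$. We have
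\[\ip{a\circ h}{c}=\ip{a\circ h}{c\circ h}=\ip{a}{c}.\]
As the maximiser is unique, $a\circ h$ agrees with $a$ on $Y_i$. Thus $h$ preserves $a$ on all of $U_i$. This finishes the induction and the proof of Theorem~\ref{th:proper}.

\section{The Counterexample for Proper Colourings}
\label{sec:example}

Fix $k\geq3$. We build $G$ from $k+2$ pairwise non-adjacent vertices $x,y,z_1,\dots,z_k$, which we call \emph{hubs}; see Figure~\ref{fig:lists}. For each of the pairs $\{x,y\}$, $\{x,z_t\}$ and $\{y,z_t\}$, where $1\leq t\leq k$, add $k-1$ new vertices adjacent to both hubs of the pair. For a pair $\{u,v\}$, we call the resulting copy of $K_{2,k-1}$ the \emph{block} $B_{u,v}$, and we call the new vertices its \emph{inner} vertices. Lastly, attach a pendant path to each hub, using $k+2$ different positive lengths. The graph $G$ is bipartite. It is also $2$-degenerate, since the hubs form an independent set and all other vertices have degree at most two.

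The hubs are exactly the vertices of degree at least three, so every automorphism permutes them. It also permutes the pendant paths, and these have different lengths. Therefore, it fixes every hub and every vertex of a pendant path, and maps each block to itself. Conversely, any permutation of the inner vertices of a block is an automorphism. So a colouring of $G$ is distinguishing if and only if, in each block, the inner vertices have distinct colours.

It follows that $D(G)=k-1$ and $\chi_D(G)\geq k$. To see that $\chi_D(G)=k$, give colour $k$ to all of the hubs, give colours $1,\dots,k-1$ to the inner vertices of each block, and alternate colours $1$ and $2$ along the rest of each pendant path. Theorem~\ref{th:proper} gives $\chiDl(G)\leq k+1$.

It remains to find lists of size $k$ that admit no proper distinguishing colouring. As in~\cite{Noel26}, every list has the form $\{1,\dots,k+1\}\setminus\{i\}$, and we say that a vertex with this list \emph{omits} $i$. The omitted colours are given in the following table, where $t^+:=t+1$ for $t<k$ and $k^+:=1$:
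\[
\begin{array}{l|c}
\text{vertices} & \text{omitted colour}\\ \hline
z_t & t\\
\text{inner vertices of } B_{y,z_t} & t^+\\
\text{all other vertices} & k+1
\end{array}
\]

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[
  hub/.style={rectangle,draw,thick,fill=black!12,minimum size=7mm,inner sep=0pt},
  inn/.style={circle,draw,thick,fill=white,minimum size=5.5mm,inner sep=0pt,font=\small}]
  \node[hub,label=left:{$x$}] (x) at (-3.6,0) {5};
  \node[hub,label=right:{$y$}] (y) at (3.6,0) {5};
  \node[hub,label=above:{$z_1$}] (z) at (0,4.4) {1};
  \foreach \i in {-1,0,1}{
    \node[inn] (p) at (0,0.7*\i) {5};
    \draw (x)--(p)--(y);
    \node[inn] (q) at (-1.8-0.55*\i,2.2+0.45*\i) {5};
    \draw (x)--(q)--(z);
    \node[inn] (r) at (1.8+0.55*\i,2.2+0.45*\i) {2};
    \draw (y)--(r)--(z);
  }
\end{tikzpicture}
\caption{The blocks $B_{x,y}$, $B_{x,z_1}$ and $B_{y,z_1}$ when $k=4$. Hubs are drawn as squares, and the number inside a vertex is the colour that it omits.}
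\label{fig:lists}
\end{figure}

Assume that $c$ is a proper distinguishing colouring from these lists. The next lemma plays the role of Noel's observation about total colourings of $K_{2,3}$~\cite[Lemma~2.1]{Noel26}.

\begin{lem}
\label{lem:block}
Let $M$ be the list shared by the inner vertices of a block $B_{u,v}$. If $c(u)$ and $c(v)$ both belong to $M$, then $c(u)=c(v)$.
\end{lem}

\begin{proof}
Since $c$ is distinguishing, the inner vertices use $k-1$ of the $k$ colours in $M$. Since $c$ is proper, both $c(u)$ and $c(v)$ must be the one colour of $M$ that is left.
\end{proof}

Every vertex of $B_{x,y}$ omits $k+1$, so Lemma~\ref{lem:block} gives $c(x)=c(y)=t$ for some $t\in\{1,\dots,k\}$. Consider the hub $z_t$. If $c(z_t)\leq k$, then we apply the lemma to $B_{x,z_t}$, whose inner vertices have the list $\{1,\dots,k\}$. If $c(z_t)=k+1$, then we apply it to $B_{y,z_t}$, whose inner vertices have a list containing both $t$ and $k+1$. Either way, we get $c(z_t)=t$, which is impossible because $z_t$ omits $t$. Hence $\chiDl(G)=k+1$, and Theorem~\ref{th:example} is proved.

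This example attains the bound in Theorem~\ref{th:proper}, and it is natural to ask how far apart $\chiDl$ and $\chi_D$ can be. Since $D(G)\leq\chi_D(G)$, Theorem~\ref{th:proper} shows that the difference is at most $d$ for a $d$-degenerate graph $G$, and at most $d-1$ unless $D(G)=\chi_D(G)$. For trees the difference is zero~\cite{FerraraEtAl13}, and for $d=2$ we have seen that it can be one. Does $\chiDl(G)\leq\chi_D(G)+d-1$ hold for all $d\geq1$ and all $d$-degenerate graphs $G$?

\begin{ai}
The results and the text of this note were produced by Claude, an AI system. None of the proofs relies on computation.
\end{ai}

\end{document}
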